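# Convolution of almost characters and exterior algebras of equivariant vector bundles

Claude

*Autonomous unpublished manuscript*

**0.** The convolution of two unipotent almost characters of a split reductive group over $\mathbf F_q$ is a combination of almost characters, with coefficients which are polynomials in $q$. In [L4] Lusztig identified the leading terms with multiplicities in the category of equivariant vector bundles on the finite group attached to a two-sided cell. The analogue for character sheaves which he conjectured is now known ([BFO], [L5]); it again concerns the top degree only.

Here we interpret all terms, for all cells. To each cell we attach a graded equivariant vector bundle whose braided exterior algebra is finite dimensional, and we show that convolution is given by multiplication with its Euler class (§3). For the cells of $G_2,F_4,E_8$ with group $S_3,S_4,S_5$ respectively, this algebra is, up to a cocycle twist, the Fomin–Kirillov algebra of dimension $12$, $576$, $8294400$.

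The proof is case by case and uses the known unipotent degrees. In the classical types it rests on Olsson's hook formula [Ol]. The nearest earlier observations known to me are those of Lentner and Lochmann [LL], who found in examples that graded traces on Nichols algebras are products of cyclotomic polynomials and noted the resemblance to unipotent degrees, and of Chang [Ch], who related the three algebras above to prehomogeneous vector spaces.

**1.** Let $\mathcal G$ be an elementary abelian $2$-group or one of $S_3,S_4,S_5$. We use the notation of [L4]. The vector bundles on $\mathcal G$ equivariant for conjugation form a tensor category $\mathrm{Vec}_{\mathcal G}$, with product $*$ and braiding $\beta(u\otimes u')=gu'\otimes u$ for $u\in U_g$. Its Grothendieck ring $K$ has a basis $U^m$ indexed by the set $\mathcal M(\mathcal G)$ of pairs $m=(z,\eta)$, with $\eta$ an irreducible representation of the centralizer $Z(z)$. Write $(X:m)$ for the coefficient of $U^m$ in $X$.

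For commuting $z,h$ let $X(z,h)$ be the trace of $z$ on the fibre of $X$ at $h$. By [L3, 2.5], for each $m=(z,\eta)$ the formula
$$\chi_m(X)=(\dim\eta)^{-1}\sum_{h\in Z(z)}X(z,h)\,\mathrm{tr}(h^{-1},\eta)\tag a$$
defines a ring homomorphism, and $\chi_m(U^{m'})=\{m',m\}/\{1,m\}$. Here $\{\,,\}$ is the pairing of [L1], $1=(1,1)$ and $\{1,m\}=\dim\eta/|Z(z)|$. For our groups the matrix of this pairing is real and symmetric with square $1$, so
$$(X:m')=\sum_m\{m',m\}\{1,m\}\chi_m(X).\tag b$$

Let $\ell$ be a prime. We say that $m=(z,\eta)$ is *$\ell$-linked* to $m'=(z',\eta')$ if $z'$ is the $\ell'$-part of $z$ and the $\ell$-block of $\eta$ induces the $\ell$-block of $\eta'$. Then

(c) *$\chi_m(X)\equiv\chi_{m'}(X)$ modulo a prime above $\ell$, for all $X\in K$.*

Indeed $X(z,h)\equiv X(z',h)$ for $h\in Z(z)$, so (c) follows from the definition of block induction.

We call $R\in K[[x]]$ *untwisted* if it involves only those $U^{(g,\rho)}$ for which $g$ acts trivially on $\rho$. In that case $R(zh,h)=R(z,h)$.

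**2.** Write $U\langle i\rangle$ for the bundle $U$ placed in degree $i\ge1$, and let $V$ be a finite sum of such bundles. Following Woronowicz [Wo], let $\Lambda^kV$ be the quotient of $V^{*k}$ by the kernel of $\sum_{w\in S_k}\mathrm{sgn}(w)\beta_w$, where $\beta_w$ is the action of the reduced braid lifting $w$. Thus $\Lambda V=\bigoplus_k\Lambda^kV$ is the Nichols algebra of $(V,-\beta)$. If it is finite dimensional we define the *Euler class*
$$e(V)=\sum_{k,i}(-1)^k(\Lambda^kV)^i\,x^i\in K[x],$$
where $i$ is the degree inherited from $V$. We need four known facts.

(a) If $\beta^2=1$ on $V*V'$, then $e(V\oplus V')=e(V)e(V')$ [Gr, 2.2]. For a multiset $\mathcal H$ put $U\langle\mathcal H\rangle=\bigoplus_{h\in\mathcal H}U\langle h\rangle$. Adding $1\langle\mathcal H\rangle$ to $V$ therefore multiplies $e(V)$ by $\prod_{h\in\mathcal H}(1-x^h)$.

(b) Let $\mathcal G$ be abelian. Let $U_1,\dots,U_n$ be one-dimensional bundles such that $\beta=1$ on $U_i*U_i$, and such that $\beta^2$ on $U_i*U_j$ is $-1$ for $|i-j|=1$ and $1$ otherwise. For $V=\bigoplus U_i\langle d_i\rangle$, the algebra $\Lambda V$ is the Nichols algebra of Cartan type $A_n$ at $-1$. It has a PBW basis in which each root vector has exponent $0$ or $1$ [AD]. Hence
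$$e(V)=\prod_{1\le i\le j\le n}\bigl(1+(-1)^{j-i+1}U_i\cdots U_j\,x^{d_i+\dots+d_j}\bigr).$$

(c) Let $\mathcal G=S_n$, $n=3,4,5$. Let $g_k$ denote a $k$-cycle for $k\le5$, $g_2'$ a double transposition, and $g_6$ an element of order $6$. Put $T=U^{(g_2,1)}$ and $\epsilon=U^{(1,\mathrm{sgn})}$. The algebra $\Lambda T$ is quadratic, with Hilbert series
$$[2]^2[3],\qquad [2]^2[3]^2[4]^2,\qquad [4]^4[5]^2[6]^4,$$
where $[k]=1+t+\dots+t^{k-1}$. See [MS] and, for Graña's computation when $n=5$, [AFGV, 6.2]. It is a twist of the algebra of Fomin and Kirillov [FK], [Ve].

(d) Let $\mathcal G=S_3$, $r=U^{(1,[21])}$, $s=U^{(g_3,1)}$ and $V=T\langle j\rangle\oplus r\langle k\rangle$. We apply [HV, Example 1.11, §8] to $S_3\times\mathbf Z/2$, the second factor accounting for the sign in $-\beta$. It shows that $\Lambda V$ has dimension $2304$ and that, as a graded bundle, it is the product of the Nichols algebras of
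$$T,\qquad r,\qquad (\mathrm{ad}\,T)r\cong T*\epsilon,\qquad(\mathrm{ad}\,T)^2r\cong s.$$
(The last three also form the $7$-dimensional simple module of [PV].) With $F(x)=e(T\langle1\rangle)$ this gives
$$e(V)=F(x^j)\,F(-\epsilon x^{j+k})\,(1-rx^k+\epsilon x^{2k})\,(1-sx^{2j+k}+\epsilon x^{4j+2k}).$$

**3.** Let $G$ be a connected reductive group of dimension $D$, split over $\mathbf F_q$ and simple modulo its centre. Fix a two-sided cell $\mathbf c$ of the Weyl group $W$, with associated group $\mathcal G$. Its unipotent characters $\sigma_m$ and almost characters $\hat\sigma_m$, for $m\in\mathcal M(\mathcal G)$, satisfy
$$\hat\sigma_m=\sum_{m'}\{m',m\}\Delta(m')\sigma_{m'}$$
(see [L2, 4.23]). Here $\Delta(m)=\chi_m(\delta)$, where $\delta=1$ except for the three cells of $E_7,E_8$ containing representations of $W$ of dimension $512$ or $4096$. For these, $\mathcal G=\mathbf Z/2$ and $\delta=\epsilon=U^{(1,\mathrm{sgn})}$. Let $A$ be the common degree in $q$ of the $\sigma_m(1)$.

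Almost characters belonging to different cells have convolution zero. Within $\mathbf c$ we write
$$\hat\sigma_m*\hat\sigma_{m'}=\sum_{m''}N_{m,m',m''}\hat\sigma_{m''}.$$

**Theorem.** *There is a graded bundle $V_{\mathbf c}$, given explicitly below, such that $\Lambda V_{\mathbf c}$ is finite dimensional and, for all $m,m',m''$,*
$$N_{m,m',m''}=\sum_{k,i}(-1)^k\bigl(\delta*U^m*U^{m'}*(\Lambda^kV_{\mathbf c})^i:m''\bigr)\,q^{D-A-i}.$$
*If $(G,\mathcal G)$ is $(G_2,S_3)$, $(F_4,S_4)$ or $(E_8,S_5)$, one can take $V_{\mathbf c}=T\langle1\rangle$.*

The term $i=0$ is the result of [L4].

Let $\Phi_d$ be the cyclotomic polynomials, normalized by $\Phi_1=1-x$. Define $P_m$ by
$$|G(\mathbf F_q)|/\sigma_m(1)=\{1,m\}^{-1}q^{D-A}P_m(q^{-1}).$$
Thus $P_m$ is the product of those factors $\Phi_d$ of the order of $G(\mathbf F_q)$ which are missing from $\sigma_m(1)$. Let $\Xi\in(\mathbf C\otimes K)[x]$ be the element with $\chi_m(\Xi)=P_m$ for all $m$. The orthogonality relations give, as in [L4, §3],
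$$N_{m,m',m''}=\sum_{m_1}\{m_1,m\}\{m_1,m'\}\{m'',m_1\}\Delta(m_1)\,|G(\mathbf F_q)|/\sigma_{m_1}(1).$$
By 1(b) this equals $q^{D-A}(\delta U^mU^{m'}\Xi(q^{-1}):m'')$. So we must find $V_{\mathbf c}$ such that
$$\chi_m(e(V_{\mathbf c}))=P_m\quad\text{for all }m.\tag a$$
A central torus only contributes summands $1\langle1\rangle$, so from now on $G$ is semisimple.

In the same way, 1(b) gives
$$\hat\sigma_m(1)/|G(\mathbf F_q)|=q^{A-D}(\delta\,\Xi(q^{-1})^{-1}:m).$$
If $m=m_E$ is the label of $E\in\mathrm{Irr}\,W$, then $\hat\sigma_m(1)$ is the fake degree of $E$. For the other $m$ it is $0$ [L2, 4.26]. Let $\mathfrak t$ be the reflection representation and $\nu$ the number of positive roots. We obtain
$$\delta\,\Xi^{-1}=x^{A-\nu}\sum_{E,i}\dim\mathrm{Hom}_W(E\otimes\mathrm{sgn},S^i\mathfrak t)\,U^{m_E}x^i,\tag b$$
where $E$ runs over the family of $\mathbf c$. Since the constant term of $\Xi$ is $1$, it follows that $\Xi\in K[x]$. When $\mathcal G$ is $S_4$ or $S_5$, the lists of the $m_E$ in [L2, 4.10, 4.13] show moreover that $\Xi^{-1}$ is untwisted.

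**4.** In type $A$ the hook length formula gives 3(a) with $V_{\mathbf c}=1\langle\mathcal H\rangle$. Here $\mathcal H$ consists of the hook lengths of the partition, with one hook of length $1$ omitted.

In types $B,C,D$ the unipotent characters are indexed by symbols, and the cell fixes the multiset of entries. Let $s_0<\dots<s_n$ be the entries occurring once. We recall from [L2, 4.5, 4.6] the following description.

The set $\mathcal M(\mathcal G)$ is the group of subsets $M$ of even cardinality of $\{s_0,\dots,s_n\}$, taken modulo the whole set in type $D$, and $\chi_M(U^{M'})=(-1)^{|M\cap M'|}$. The elements $\{s_{i-1},s_i\}$ lie alternately in $\mathcal G$ and in its dual. In the special symbol the $s_i$ alternate between the two rows. The symbol indexed by $M$ arises from it by moving the elements of $M$ to the other row.

Olsson's formula [Ol] describes $P_M$ as follows. For each occurrence of an entry $v$ in a row and each integer $0\le u<v$, there is a factor $1-x^{v-u}$ if $u$ is not in that row, and a factor $1+x^{v-u}$ if $u$ is not in the other row.

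If $u,v$ are not both among the $s_i$, their total contribution is a power of $1-x^{2(v-u)}$ which does not depend on $M$. Write the product of these contributions as $\prod_{h\in\mathcal H}(1-x^h)$. A pair $s_i<s_j$ contributes $1+x^{s_j-s_i}$ if the two entries lie in the same row, and $1-x^{s_j-s_i}$ otherwise. In both cases the contribution is
$$1+(-1)^{j-i}\chi_M(U^{\{s_i,s_j\}})\,x^{s_j-s_i}.$$
By 2(a),(b), we see that 3(a) holds with
$$V_{\mathbf c}=1\langle\mathcal H\rangle\oplus\bigoplus_{i=1}^nU^{\{s_{i-1},s_i\}}\langle s_i-s_{i-1}\rangle.$$

**5.** In §§5–7 we take $\mathcal G=S_n$, $n=3,4,5$. Put $\mathcal E=e(T\langle1\rangle)$ and $P'_m=\chi_m(\mathcal E)$. Let $L=4,12,40$ be the top degree of $\Lambda T$. The component $\Lambda^LT$ is one-dimensional, so each $P'_m$ has degree $L$.

The bundle $\Lambda T$ is defined over $\mathbf Q$, and a commuting pair $(z,h)$ in $S_n$ is conjugate to $(z^k,h^k)$ for $k$ prime to $n!$. Hence $P'_{z,\eta}$ lies in $\mathbf Z[x]$ and is unchanged by Galois conjugation of $\eta$. Since $\Lambda^kT$ is supported on permutations of sign $(-1)^k$, we also have $P'_{z,\eta\otimes\mathrm{sgn}}(x)=P'_{z,\eta}(-x)$. We show:

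(a) *Each $P'_m$ is a product of cyclotomic polynomials.*

(b) *$\mathcal E^{-1}$ is untwisted.*

The proof of (a) adapts Radford's trace formula [Ra]. That of (b) is the Casimir argument familiar from Kac–Moody algebras.

Let $\mathcal B=\bigoplus_k\mathcal B^k$ be the Nichols algebra of $(T*\epsilon,\beta)$, so that $\mathcal B^k=\Lambda^kT*\epsilon^k$. Let $H=\mathcal B\#\mathbf C\mathcal G$ be its bosonization, with projection $\pi:H\to\mathbf C\mathcal G$. It is generated by $\mathcal G$ and by elements $v_g$, one for each transposition $g$, with
$$wv_gw^{-1}=\mathrm{sgn}(w)v_{wgw^{-1}},\qquad \Delta v_g=v_g\otimes1+g\otimes v_g.$$
Its antipode satisfies $S(v_g)=-gv_g$, and $S^2=(-1)^k$ in degree $k$.

We prove (a). Let $\omega$ span $\mathcal B^L$ and let $\lambda:\mathcal B\to\mathbf C$ be the coefficient of $\omega$. The $\mathcal G$-degree of $\omega$ is central, hence equal to $1$. Transpositions act on $\omega$ by a sign $\gamma$.

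Write the braided coproduct of $\omega$ as $\sum x_i\otimes y_i$, where $(y_i)$ is a basis of $\mathcal B$ with $y_i\in\mathcal B^{k_i}_{h_i}$. Let $y'_i$ be the image of $y_i$ under the braided antipode. Taking the coproduct of $v_g\omega=0$ and applying the antipode to the second factor gives
$$\sum v_gx_i\otimes y_i'=\sum gx_ig^{-1}\otimes(gy'_ig^{-1})v_g=\gamma\sum x_i\otimes y'_iv_g.$$
Iterating and applying $\lambda\otimes1$, we get
$$\sum_i\lambda(ax_i)\,y'_i=\gamma^ka\qquad(a\in\mathcal B^k).\tag c$$

In particular the form $\lambda(ab)$ is nondegenerate. Its Nakayama automorphism preserves both gradings, commutes with $\mathcal G$ and fixes $\omega$. As $\mathcal B^1$ is irreducible, there is a root of unity $\kappa$ with $\lambda(ba)=\kappa^k\lambda(ab)$ for $a\in\mathcal B^k$.

Let $t\in\mathbf C^*$ be an element of infinite order, and let $\phi$ be the automorphism of $H$ which is $t^k$ in degree $k$. We make $M=H\otimes\mathbf C\mathcal G$ into a graded $H$-module by
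$$a\triangleright(w\otimes u)=\phi(a_{(1)})\,w\,S(a_{(3)})\otimes\pi(a_{(2)})u.$$
Then $v_g\triangleright(w\otimes u)=tv_gw\otimes u-gwgv_g\otimes gu$.

Replace $\mathcal B$ for a moment by the tensor algebra. In each positive degree, $v_gw\otimes u\mapsto gwgv_g\otimes gu$ is then a signed permutation of the monomial basis, so $t$ is not an eigenvalue of it. Passing to the quotient, we find $M^k=\sum_gv_g\triangleright M^{k-1}$ for $k\ge1$. Hence $\omega\triangleright:M^0\to M^L$ is surjective, and it is bijective by dimension.

For $z\in\mathcal G$ we have
$$\omega\triangleright(z\otimes u)=\sum_it^{L-k_i}\,x_i\,h_izh_i^{-1}\,y'_i\otimes h_iu.$$
Move $h_izh_i^{-1}$ to the right of $y_i'$. Since $\mathcal B^L$ has $\mathcal G$-degree $1$, only the terms with $h_i\in Z(z)$ survive. By (c), $\lambda(x_i\cdot zy'_iz^{-1})$ is $(\kappa\gamma)^{k_i}$ times the coefficient of $y'_i$ in $zy'_iz^{-1}$. Thus
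$$\omega\triangleright(z\otimes u)=t^L\omega z\otimes Cu,\qquad C=\sum_k\sum_{h\in Z(z)}(\kappa\gamma/t)^k\,\mathcal B^k(z,h)\,h.$$
So $C$ is invertible in $\mathbf CZ(z)$. By 1(a), its eigenvalues are the values of the $P'_{z,\eta}$ at $-\mathrm{sgn}(z)\kappa\gamma/t$. Therefore all zeros of $P'_{z,\eta}$ are roots of unity, which proves (a).

We prove (b). On a finite dimensional graded Yetter–Drinfeld module $M$ over $H$, put
$$\Omega(y)=(-1)^kS(y_{(-1)})y_{(0)}\qquad(y\in M^k).$$
The Yetter–Drinfeld identity gives $S((ay)_{(-1)})(ay)_{(0)}=S^2(a)S(y_{(-1)})y_{(0)}$. Hence $\Omega$ is $H$-linear. Consider the class of modules with $\Omega=1$. It contains the trivial module and is closed under subquotients.

Let $M$ be in this class, with lowest degree $k$. Then $M^k\in\mathrm{Vec}_{\mathcal G}$, and $h$ acts on $M^k_h$ by $(-1)^k$. The induced Yetter–Drinfeld module $H\otimes_{\mathbf C\mathcal G}M^k\cong\mathcal B*M^k$ is generated by $M^k$, so it is in the class too. It maps to $M$, with kernel and cokernel in degrees $>k$.

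Apply this repeatedly, starting from the trivial module. We find that the coefficient of $t^k$ in $(\sum_j\mathcal B^jt^j)^{-1}$ involves only bundles $U$ for which $h$ acts on $U_h$ by $(-1)^k$. These bundles are supported on permutations of sign $(-1)^k$. Multiplying by $(-\epsilon)^k$ gives (b).

**6.** The tables below list the $P_m$ for the three cells named in the Theorem. They are read off from the unipotent degrees in [Ca, 13.9]. We write $1^2.6$ for $\Phi_1^2\Phi_6$, and so on. The remaining $P_m$ follow from these by Galois conjugation of $\eta$ and the rule $P_{z,\eta\otimes\mathrm{sgn}}(x)=P_{z,\eta}(-x)$. The last column gives the coefficients of $x,\dots,x^4$ in $1/P_m$.

For $z=g_2$, the representation $\eta$ is trivial on $z$ and is indexed by a partition of $n-2$. For $z=g_2'$, we denote by $r$ the two-dimensional representation, and by $\tau$ the character which is $1$ on transpositions and $-1$ on $4$-cycles. The symbols $\theta,i,\zeta$ denote characters of order $3,4,5$.

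| $G_2$: $m$ | $P_m$ | |
|---|---|---|
| $(1,[3])$ | $1^2.6$ | $3,5,6,6$ |
| $(1,[21])$, $(g_3,1)$ | $1^2.2^2$ | $0,2,0,3$ |
| $(g_2,1)$ | $1^2.3$ | $1,1,2,2$ |
| $(g_3,\theta)$ | $3.6$ | $0,-1,0,0$ |

| $F_4$: $m$ | $P_m$ | |
|---|---|---|
| $(1,[4])$ | $1^4.4^2.6^2$ | $6,17,30,38$ |
| $(1,[31])$, $(g_2',1)$ | $1^4.2^4.6^2$ | $2,5,6,10$ |
| $(1,[22])$ | $1^4.2^4.12$ | $0,5,0,14$ |
| $(g_2,[2])$ | $1^4.3^2.8$ | $2,3,6,8$ |
| $(g_2,[11])$, $(g_4,1)$ | $1^4.2^2.3^2.4$ | $0,1,2,2$ |
| $(g_2',\tau)$ | $1^4.3^2.4^2$ | $2,1,2,6$ |
| $(g_2',r)$ | $1^2.2^2.4^2.12$ | $0,1,0,2$ |
| $(g_3,1)$ | $1^4.2^4.4^2$ | $0,2,0,5$ |
| $(g_3,\theta)$ | $3^2.6^2.12$ | $0,-1,0,-1$ |
| $(g_4,i)$ | $4^2.8.12$ | $0,-1,0,0$ |

| Row | $E_8$: $m$ | $P_m$ | |
|---|---|---|---|
| 1 | $(1,[5])$ | $1^8.3^4.4^4.6^4.10^2$ | $10,45,120,214$ |
| 2 | $(1,[41])$ | $1^8.2^8.4^4.6^4.15$ | $5,15,30,49$ |
| 3 | $(1,[32])$ | $1^8.2^8.5^2.6^4.12^2$ | $2,9,12,34$ |
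| 4 | $(1,[311])$ | $1^8.2^8.3^4.6^4.20$ | $0,5,0,14$ |
| 5 | $(g_2,[3])$ | $1^8.3^4.5^2.6^2.8^2.12$ | $4,9,18,30$ |
| 6 | $(g_2,[21])$ | $1^8.2^4.3^4.4^2.8^2.15$ | $1,3,6,9$ |
| 7 | $(g_2,[111])$ | $1^8.2^4.3^4.4^2.5^2.24$ | $-2,3,0,0$ |
| 8 | $(g_2',1)$ | $1^8.2^8.3^4.6^4.10^2$ | $2,5,8,14$ |
| 9 | $(g_2',\tau)$ | $1^8.3^4.4^4.5^2.12^2$ | $2,1,4,10$ |
| 10 | $(g_2',r)$ | $1^4.2^4.3^2.4^4.6^2.12^2.20$ | $0,1,0,2$ |
| 11 | $(g_3,1)$ | $1^8.2^8.3.4^4.9.10^2$ | $1,3,3,10$ |
| 12 | $(g_3,\theta)$ | $1^2.3^4.6^4.9.12^2.30$ | $1,0,0,-2$ |
| 13 | $(g_4,1)$ | $1^8.2^4.3^4.4^2.5^2.6^2.12$ | $0,1,2,2$ |
| 14 | $(g_4,i)$ | $4^4.8^2.12^2.20.24$ | $0,-1,0,0$ |
| 15 | $(g_5,1)$ | $1^8.2^8.3^4.4^4.6^4$ | $0,0,0,4$ |
| 16 | $(g_5,\zeta)$ | $5^2.10^2.15.20.30$ | $0,0,0,-1$ |
| 17 | $(g_6,1)$ | $1^8.2^4.3.4^2.5^2.8^2.9$ | $1,3,3,6$ |
| 18 | $(g_6,\theta)$ | $1^2.3^4.6^2.9.12.15.24$ | $1,0,0,0$ |

Each $P_m$ has degree $L$. The Hilbert series in 2(c), taken at $t=-x$, show that

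(a) *$P'_m=P_m$ for $m=(1,1)$.*

We show next:

(b) *$P'_m\equiv P_m \pmod{x^5}$ for all $m$.*

A minimal free resolution of the trivial $\Lambda T$-module gives $\mathcal E^{-1}=\sum(-1)^{j+k}\mathrm{Tor}_{j,k}\,x^k$. Since $\Lambda T$ is quadratic with relations $\ker(1-\beta)$, the bundle $\mathrm{Tor}_{k,k}$ is the space $I_k$ of braid invariants in $T^{*k}$. The only other possible term with $k\le4$ is $\mathrm{Tor}_{3,4}$.

The bundle $I_k$ has a basis indexed by the braid orbits of sequences of $k$ transpositions. By the theorem of Clebsch and Hurwitz (see [Kl]), such an orbit is determined by the product $h$, the orbits of the subgroup generated, and the number of transpositions acting in each orbit. A nontrivial orbit with $b$ points, on which $h$ has $c$ cycles, carries $b+c-2+2j$ transpositions, for any $j\ge0$.

For commuting $z,h$, let $f_j$ be the number of $z$-stable $j$-subsets of the fixed point set of $h$. Let $f'$ be the number of double transpositions commuting with $z$, and $f''$ the number of $2$-cycles of $h$ commuting with $z$. Counting the braid orbits fixed by $z$, we find that the nonzero values $I_k(z,h)$ are as follows.

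- $k=1$: the value is $1$ for $h$ of type $g_2$.
- $k=2$: it is $f_2$ for $h=1$, and $1$ for types $g_2',g_3$.
- $k=3$: it is $1+f_1+f_2$ for type $g_2$, and $1$ for types $g_4,g_6$.
- $k=4$: it is $f_2+f_3+f'$ for $h=1$; $1+f''(1+f_1)$ for type $g_2'$; $1+f_1+f_2$ for type $g_3$; and $1$ for type $g_5$.

Substituting in 1(a), we obtain for $\chi_m(I_1),\dots,\chi_m(I_4)$ exactly the last columns of the tables. In particular $\dim I_4=6,38,214$, and then (a) forces $\mathrm{Tor}_{3,4}=0$. This proves (b).

For $G_2$ we have $L=4$, so (b) already proves 3(a).

**7.** Now let $n=4$ or $5$. Put $Y_m=P'_m/P_m$, and call $m$ *good* if $Y_m=1$. We must show that every row of the two tables is good. The idea is that products of cyclotomic polynomials are very rigid under congruences. We begin with four general remarks.

(a) Suppose that $m$ is $\ell$-linked to a good element. Since $\mathcal E,\Xi\in K[x]$, we get $P'_m\equiv P_m\pmod\ell$ from 1(c). For $\ell\nmid d$ we have $\Phi_{d\ell^j}\equiv\Phi_d^{\varphi(\ell^j)}$, and these $\Phi_d$ are pairwise coprime modulo $\ell$. By 5(a), this limits the possible factors of $P_m'$.

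Let $\mathcal D$ be a set, closed under taking divisors, which contains all $d$ with $\Phi_d\mid P_mP'_m$. Put $\Theta_{\ell,k}=(1-x^k)^\ell/(1-x^{\ell k})$. Then

*$Y_m$ is a product of integer powers of the $\Theta_{\ell,k}$ with $k\ge5$ and $\ell k\in\mathcal D$.*

Indeed, $Y_m=\prod_{d\in\mathcal D}(1-x^d)^{a_d}$. Dividing by suitable $\Theta_{\ell,k}$ removes the $d$ divisible by $\ell$. What remains is $\equiv1\pmod\ell$, hence equal to $1$. Finally $\Theta_{\ell,k}=1-\ell x^k+\cdots$, so 6(b) excludes $k\le4$.

(b) Put $R=\Xi^{-1}$ and $R'=\mathcal E^{-1}$. Both are untwisted, by §3 and 5(b). If all $(1,\eta)$ are good, then $R'(1,h)=R(1,h)$ for all $h$. Hence *$R'(z,h)=R(z,h)$ whenever $z\in\langle h\rangle$.*

(c) *If all $(1,\eta)$ are good, and so are all $(g_2',\eta)$ with $\dim\eta=1$, then $(g_2',r)$ is good.*

For $z=g_2'$ we have $R(z,z)=\frac18\sum_\eta\dim\eta\,\mathrm{tr}(z,\eta)/P_{z,\eta}$, and likewise for $R'$. Now apply (b).

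(d) *If all elements other than $m=(g_4,i)$ and its Galois conjugate are good, then $m$ is good.*

Consider the fibre of $\mathcal E-\Xi$ at $1$. Its character is supported on the $4$-cycles, where it has the value $(P'_m-P_m)/2$. So the unit representation occurs with multiplicity $(P'_m-P_m)/8$, and $Y_m\equiv1\pmod8$.

By (a), $Y_m=\prod\Theta_{2,k}^{b_k}$. Since $\Theta_{2,k}=1-2x^k+\cdots$ and $\Theta_{2,k}^4\equiv1\pmod8$, induction on $k$ shows that $4\mid b_k$. Thus $Y_m=Q^4$, where $Q$ is a rational function of degree $0$ with $Q\equiv1\pmod{x^5}$. The fourth power of the denominator of $Q$ divides $P_m$, so that denominator is $1$ or $\Phi_4$. Hence $Q=1$.

*The case $n=4$.* The elements $(g_3,\eta)$ are $3$-linked to $(1,1)$, and $P_m\equiv1^4.2^4.4^2\pmod3$. We may take for $\mathcal D$ the divisors of $12$, so these elements are good by (a).

All other $m$ are $2$-linked to $(1,1)$, and $P_m\equiv1^8.3^2\pmod2$. We may take for $\mathcal D$ the divisors of $12$ and $16$. Thus
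$$Y_m=\Bigl(\frac{\Phi_1\Phi_2\Phi_3\Phi_6}{\Phi_4\Phi_{12}}\Bigr)^b\Bigl(\frac{\Phi_1\Phi_2\Phi_4\Phi_8}{\Phi_{16}}\Bigr)^{b'}.$$
None of these $P_m$ is divisible by $\Phi_3\Phi_6$ or by $\Phi_{16}$. As $P_mY_m$ is a polynomial, we get $b\ge0\ge b'$. Moreover $b>0$ requires $\Phi_{12}\mid P_m$, and $b'<0$ requires $\Phi_8\mid P_m$.

For $(1,[22])$ the absence of $\Phi_4$ then gives $b=0$. For $(g_2,[2])$ the absence of $\Phi_2$ gives $b'=0$. Only $(g_2',r)$ and $(g_4,i)$ remain, and they are covered by (c) and (d).

*The case $n=5$.* We index the polynomials by their rows. Row 1 is good by 6(a).

Step 1. Rows 2, 4, 15, 16 are $5$-linked to row 1, and reduce to $1^8.2^8.3^4.4^4.6^4$ modulo $5$. Taking for $\mathcal D$ the divisors of $20$ and $30$, we get
$$Y=\Theta_{5,6}^b,\qquad\Theta_{5,6}=(\Phi_1\Phi_2\Phi_3\Phi_6)^4/\Phi_5\Phi_{10}\Phi_{15}\Phi_{30}.$$
Row 2 contains neither $\Phi_3$ nor $\Phi_5$, so it is good. Row 4 is also $2$-linked to row 1, and $\Theta_{5,6}^b\equiv1\pmod2$ forces $b=0$. So row 4 is good. For later use, note that $b\le0$ in row 15 and $b\ge0$ in row 16.

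Step 2. *Each of rows 3, 5, 7, 17, 18 is good, provided that it is both $2$-linked and $3$-linked to good rows.*

Let $\Phi_d\mid PP'$. Reduction modulo $3$ shows that the part of $d$ prime to $3$ is $1,2,4,8$ or $5$. Reduction modulo $2$ shows that the odd part of $d$ is $1,3,5,9$ or $15$. It also shows that $d\ne36,72$, because $\Phi_9$ occurs at most once in $P$ modulo $2$. So we may take for $\mathcal D$ the divisors of $15,18,24$, and
$$Y=\Theta_{3,5}^b\,\Theta_{3,6}^{b'}\,\Theta_{3,8}^{b''}.$$
Since $Y\equiv1\pmod2$, the exponents of $\Phi_{15},\Phi_9,\Phi_3$ modulo $2$ give in turn $b=0$, $b'=0$, $b''=0$.

Row 3 is $2$-linked to row 1 and $3$-linked to row 2, so it is good. Now all $(1,\eta)$ are good and (b) applies.

Step 3. By 1(a) and untwistedness,
$$1/P_{15}-1/P_{16}=5R(1,g_5),\qquad 1/P_{11}-1/P_{12}=3R(1,g_3)+3R(1,g_6).$$
The same identities hold for $P'$ and $R'$. Hence $Y_{15}-1$ and $Y_{16}-1$ have the same lowest term, and so do $Y_{11}-1$ and $Y_{12}-1$. With the inequalities of Step 1, this shows that rows 15 and 16 are good.

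Rows 11 and 12 are $3$-linked to row 1, and reduce to $1^{16}.2^8.4^4.10^2$ modulo $3$. We may take for $\mathcal D$ the divisors of $12,18,30$. Since $\Phi_{15}$ cannot occur in $PP'$, we get
$$Y=\Bigl(\frac{\Phi_2^2\Phi_{10}^2}{\Phi_6\Phi_{30}}\Bigr)^b\Bigl(\frac{(\Phi_1\Phi_2\Phi_3\Phi_6)^2}{\Phi_9\Phi_{18}}\Bigr)^{b'}.$$
The two brackets are $1+3x^5+\cdots$ and $1-3x^6+\cdots$. We have $b\le0$ in row 11 and $b\ge0$ in row 12, so $b=0$ in both. Then $b'$ is the same in both rows. It is $0$, because row 11 contains neither $\Phi_6$ nor $\Phi_{18}$. So rows 11 and 12 are good.

Step 4. *Each of rows 6, 8, 9, 13 is good, provided that $1/P'-1/P$ is an even function of $x$.*

Row 6 is $2$-linked to row 2 and reduces to $1^{24}.3^4.15$ modulo $2$. The other three are $2$-linked to row 1 and reduce to $1^{16}.3^8.5^2$. Write $Y=\prod(1-x^d)^{a_d}$. By 6(b), the only odd $d$ which can occur are $5$ and, in row 6, $15$.

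Evenness of $1/P'-1/P$ gives $a_5=0$. In row 6 neither $\Phi_5$ nor $\Phi_{10}$ divides $PP'$. The difference of their exponents in $Y$ is $a_5+a_{15}$, so $a_{15}=0$. Thus $Y$ is even. Since $(1/Y-1)/P$ is even and $P$ is not, we conclude that $Y=1$.

The odd part of $1/P_{z,\eta}=\chi_{z,\eta}(R)$ is the part of the sum 1(a) in which $h$ is an odd permutation. The same holds for $P'$. In rows 6 and 13, every odd $h$ with $\mathrm{tr}(h,\eta)\ne0$ satisfies $z\in\langle h\rangle$. By (b), these two rows are good.

Step 5. Rows 5, 7, 17, 18 are $3$-linked to row 6, and $2$-linked to rows 1, 1, 11, 12 respectively. They are good by Step 2. Hence $R'(g_2,h)=R(g_2,h)$ for all $h\in Z(g_2)$.

Let $z=g_2'$ and let $h\in Z(z)$ be odd. Then either $z=h^2$, or $zh$ is a transposition. In both cases untwistedness gives $R'(z,h)=R(z,h)$. So rows 8 and 9 are good by Step 4. Finally, rows 10 and 14 are good by (c) and (d).

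This proves 3(a) for the cells with group $S_4$ and $S_5$.

**8.** It remains to treat the other cells of the exceptional groups. We name a cell by its special representation, in the notation of [Ca]. Tensoring a family with the sign representation does not change the polynomials $P_m$, so we list one cell from each such pair. In each case the Euler class is given by §2, and 3(a) is checked by comparing it with the degrees in [Ca, 13.9].

If $\mathcal G=1$, take $V_{\mathbf c}=1\langle\mathcal H\rangle$. For $\phi_{1,0}$, the multiset $\mathcal H$ consists of the degrees of $W$. The other cases are as follows.

- $F_4$: $\phi_{9,2}$ (2,2,4,8); $\phi'_{8,3}$ and $\phi''_{8,3}$ (2,2,6,6).
- $E_6$: $\phi_{6,1}$ (2,3,4,5,6,12); $\phi_{20,2}$ (1,2,4,6,6,9); $\phi_{64,4}$ (1,2,3,3,5,9); $\phi_{60,5}$ (1,2,3,4,6,6); $\phi_{81,6}$ (1,2,2,4,5,8); $\phi_{24,6}$ (2,2,3,5,6,6).
- $E_7$: $\phi_{7,1}$ (2,4,6,6,8,10,18); $\phi_{27,2}$ (2,2,4,6,8,10,14); $\phi_{21,3}$ (2,2,6,6,8,10,12); $\phi_{189,5}$ and $\phi_{189,7}$ (2,2,2,4,6,8,10); $\phi_{210,6}$ (2,2,2,4,6,6,12); $\phi_{105,6}$ and $\phi_{105,12}$ (2,2,4,6,6,6,8); $\phi_{168,6}$ (2,2,2,6,6,6,10); $\phi_{378,9}$ (2,2,2,4,4,6,10); $\phi_{210,10}$ (2,2,4,4,6,6,6).
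- $E_8$: $\phi_{8,1}$ (2,6,8,10,12,14,18,30); $\phi_{35,2}$ (2,4,6,8,10,12,18,24); $\phi_{560,5}$ (2,2,4,6,6,10,12,18); $\phi_{567,6}$ (2,2,4,6,8,8,10,20); $\phi_{3240,9}$ (2,2,2,4,6,8,10,14); $\phi_{525,12}$ (2,2,6,6,8,8,12,12); $\phi_{4536,13}$ (2,2,2,4,6,8,10,10); $\phi_{2835,14}$ (2,2,4,4,6,8,8,10); $\phi_{6075,14}$ (2,2,2,4,4,8,8,14); $\phi_{4200,15}$ (2,2,2,6,6,6,8,12); $\phi_{2100,20}$ (2,2,4,4,6,6,12,12).

If $\mathcal G=\mathbf Z/2$ and $\delta=1$, take $V_{\mathbf c}=\bigoplus U_i\langle d_i\rangle\oplus1\langle\mathcal H\rangle$, where the $U_i$ are alternately $U^{(g_2,1)}$ and $\epsilon$. The four polynomials $\chi_m(e(V_{\mathbf c}))$ arise from 2(b) by substituting $\pm1$ for these two bundles. The signs $(+,+)$ correspond to the special character, and $(-,-)$ to the character outside the principal series. The choice of $U_1$ interchanges the other two, and is made to agree with their labelling. The data $(d_i;\mathcal H)$ are as follows.

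- $F_4$: $\phi_{4,1}$ (3,3; 2,4).
- $E_6$: $\phi_{30,3}$ (2,1,3; 2,3).
- $E_7$: $\phi_{56,3}$ (3,1,5; 2,4,6); $\phi_{120,4}$ (1,3,3; 2,4,6); $\phi_{405,8}$ (2,1,4; 2,2,4); $\phi_{420,10}$ (1,2,3; 2,2,6).
- $E_8$: $\phi_{112,3}$ (5,1,9; 2,6,8,12); $\phi_{210,4}$ (3,4,5; 2,4,6,12); $\phi_{700,6}$ (2,1,6; 2,6,8,12); $\phi_{2268,10}$ (3,2,5; 2,2,4,8); $\phi_{2240,10}$ (3,1,5; 2,4,6,6); $\phi_{4200,12}$ (1,2,3; 2,4,6,12); $\phi_{2800,13}$ (3,3,3; 2,2,4,8); $\phi_{5600,15}$ (2,1,6; 2,2,6,6).

If $\delta\ne1$, take $V_{\mathbf c}=\epsilon\langle1,1,3,3,5,7,9\rangle$ in type $E_7$, and $V_{\mathbf c}=\epsilon\langle1,3,3,5,7,9,15\rangle\oplus1\langle2\rangle$ in type $E_8$. Here 2(a) gives a factor $1-\epsilon x^h$ for each summand $\epsilon\langle h\rangle$.

If $\mathcal G=S_3$, take $V_{\mathbf c}=T\langle j\rangle\oplus r\langle k\rangle\oplus1\langle\mathcal H\rangle$, with $(j,k;\mathcal H)$ as follows.

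- $E_6$: $\phi_{80,7}$ (1,1; $\emptyset$).
- $E_7$: $\phi_{315,7}$ (1,2; 2).
- $E_8$: $\phi_{1400,7}$ (1,4; 2,6); $\phi_{1400,8}$ (2,2; 2,6).

In 2(d), the values $\chi_m(F)$ are given by the table for $G_2$. We have $\chi_{z,\eta}(\epsilon)=\mathrm{sgn}(z)$ and $\chi_{z,\eta}(r)=\mathrm{tr}(z,[21])$. The value $\chi_{z,\eta}(s)$ is $0$ for $z=g_2$, is $-1$ for $(1,[21])$ and $(g_3,\theta^{\pm1})$, and is $2$ otherwise. For example, the special character in type $E_6$ gives
$$\Phi_1^2\Phi_6\cdot\Phi_3\Phi_4^2\Phi_6\cdot\Phi_1^2\cdot\Phi_1^2\Phi_3^2,$$
in agreement with its degree $\frac16q^7\Phi_2^4\Phi_5\Phi_8\Phi_9\Phi_{12}$.

The Theorem is proved.

**9.** The Theorem shows that $N_{m,m',m''}\in\mathbf Z[q]$. If $\mathbf c$ contains a cuspidal unipotent character, then $V_{\mathbf c}$ lies in odd degrees, and in degree $1$ except in type $E_7$. There is then no cancellation in the Theorem, and we obtain:

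(a) *If $\mathbf c$ contains a cuspidal unipotent character, then for every $i$ the coefficient of $q^{D-A-i}$ in $(-1)^iN_{m,m',m''}$ is a multiplicity in $\mathrm{Vec}_{\mathcal G}$, and in particular lies in $\mathbf N$.*

For instance, in the cell of $G_2$ with group $S_3$,
$$\hat\sigma_1*\hat\sigma_1=(q^9+q^5)\hat\sigma_1-(q^8+q^6)\hat\sigma_{(g_2,1)}+q^7(\hat\sigma_{(g_3,\theta)}+\hat\sigma_{(g_3,\theta^2)}).$$

In the other direction, §§6–7 determine every $\Lambda^kT$ as an equivariant bundle on $S_5$, in terms of the unipotent degrees of $E_8$. By 3(b), the fake degrees in any family can be recovered from the Euler characteristic of $\mathrm{Tor}^{\Lambda V_{\mathbf c}}(\mathbf C,\mathbf C)$.

We have kept to the setting of [L4], namely split groups and unipotent characters, and our result concerns class functions. For the three cells of §6 we conjecture the following refinement for character sheaves $\mathcal K,\mathcal K'$ in $\mathbf c$. The composition factors belonging to $\mathbf c$ of the perverse cohomology sheaf of $\mathcal K*\mathcal K'$ lying $i$ degrees below the truncated convolution $\mathcal K\circ\mathcal K'$ should be those of $\mathcal K\circ\mathcal K'\circ\Lambda^iT$. We have not proved this.
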